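\documentclass{aip-cp}

\usepackage[numbers]{natbib}
\usepackage{amsmath}

\begin{document}

\title{Optimal Bounds on the Zero of the Real Part \\ of the Elastic Amplitude through the Dispersion Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the zero of the real part of the crossing-even elastic amplitude at small momentum transfer. This zero enters the analysis of the TOTEM and ATLAS data, and it has so far been located through scaling assumptions or models. We bound its position using fixed-$t$ dispersion relations, unitarity and the usual polynomial bound. If $\sigma_{tot}$ is asymptotically at least a fraction $\kappa>0$ of the Froissart--Martin limit, the real part must take negative values at $|t|\le[4m_\pi^2X(\kappa)^2+o(1)]/\ln^2s$ along a sequence of energies. The constant $X(\kappa)$ is the best possible under our assumptions. It equals $j_0/\sqrt\kappa$ for $\kappa\ge1/2$, where $j_0$ is the first zero of $J_0$, and it equals $e^{1/(8\kappa)}$ up to a bounded factor for all $\kappa$. We also give an explicit bound in terms of $\sigma_{tot}$ and the slope, valid for any law of growth, and a sharp criterion for the change of sign which needs no information on $d\sigma/dt$.
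\end{abstract}

\section{INTRODUCTION}

The ratio $\rho(s,t)$ of the real to the imaginary part of the elastic amplitude is tied to the energy dependence of the cross sections by analyticity and crossing. Its dependence on $t$ is not measured directly, but it is needed to extract $\sigma_{tot}$ and $\rho(s,0)$ from the LHC data.

In their study of the TOTEM and ATLAS data at 7 and 8 TeV, Selyugin and Cudell \cite{SC} used this link to argue against a constant phase and against the peripheral phase. Their argument starts from the asymptotic formula \cite{Martin73,Roy}
\begin{equation}
\frac{{\rm Re}\,A(s,t)}{{\rm Im}\,A(s,0)}\simeq\frac{\pi}{\ln s}\,\frac{d}{d\tau}\big[\tau\phi(\tau)\big],\qquad
\phi(\tau)=\frac{{\rm Im}\,A(s,t)}{{\rm Im}\,A(s,0)},\qquad \tau=t\ln^2s. \label{scal}
\end{equation}
For an exponential peak, $\phi=e^{Bt/2}$, the real part then vanishes at $|t|=2/B$, i.e.\ at $0.1$--$0.15$ GeV$^2$. This assumes the shape of $\phi$, and also a scaling law regular enough to be continued to complex $s$. The scaling theorem of Auberson, Kinoshita and Martin \cite{AKM} concerns the leading term of the amplitude, whereas the real part in Equation (\ref{scal}) is smaller by a factor $\ln s$. Fits at 13 TeV put the zero near $0.2$ GeV$^2$ \cite{FKK}, again within a model.

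The general result on this question is Martin's theorem \cite{Martin97}. If $\sigma_{tot}\to\infty$ and $A(s,t)/s\to0$ at fixed $t<0$, the real part of the even amplitude cannot keep one sign in any strip $-T<t\le0$, $s>s_1$. Martin and Wu \cite{MW} later noted that the proof needs the stronger condition $(\ln s)^{1+\epsilon}A/s\to0$. They also showed that ${\rm Re}\,A(s,0)>0$ at large $s$ if $\sigma_{tot}$ increases monotonically to infinity. Neither work says how fast the change of sign must approach $t=0$, and we know of no such bound that is free of a scaling assumption.

Here we derive such bounds and find the optimal one (see Table 1). The mechanism is simple. Wherever the real part is positive, the imaginary part grows with energy at fixed $t$. If this held over too wide a range of $t$, the partial waves at small impact parameter would exceed the unitarity limit. A related link between saturation and the real part was discussed through derivative relations in \cite{TT}. Our results concern the dispersive argument of \cite{SC}. We make no new fit, and we do not address the relative normalization of the two experiments.

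\begin{table}[h]
\caption{Results on the change of sign of the real part of the even amplitude.}
\begin{center}
\begin{tabular}{|l|l|c|}
\hline
Input & Conclusion & Ref. \\ \hline
scaling, exponential peak & zero at $|t|=2/B$ & \cite{SC} \\
$\sigma_{tot}\to\infty$, $(\ln s)^{1+\epsilon}A/s\to0$ for $t<0$ & change of sign, no rate & \cite{Martin97,MW} \\ \hline
$\int^\infty\sigma_{tot}\,ds/(s\ln^3s)=\infty$ & change of sign, sharp criterion & Theorem 1 \\
$B\to\infty$, $\sigma_{tot}/B$ bounded below & $|t|\le{\rm const}/B$, explicit constant & Theorem 2 \\
$\sigma_{tot}\ge{\rm const}\,\ln^2s$ & $|t|\le{\rm const}/\ln^2s$, optimal constant & Theorems 3, 4 \\ \hline
\end{tabular}
\end{center}
\end{table}

\section{THE DISPERSION RELATION AT SMALL MOMENTUM TRANSFER}

Let $m$ be the proton mass, $E$ and $p$ the fixed-target energy and momentum, and $k$ the centre-of-mass momentum. We put
\[
y=\ln(E/m)=\ln s+O(1),\qquad \nu=E+t/4m,\qquad q=\sqrt{-t}.
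\]
We neglect spin and the identity of the protons. The amplitude $A=(A_{pp}+A_{p\bar p})/2$ is normalized by ${\rm Im}\,A(E,0)=p\,\sigma(y)$, where $\sigma$ is the even total cross section. We fix $T>0$ and a large energy $E_0=me^{y_0}$. For $E\ge E_0$ we make the following standard assumptions \cite{JM,Martin66}.

\medskip\noindent
(H1) For $-T\le t\le0$, $A$ is continuous and obeys the twice-subtracted dispersion relation
\begin{equation}
{\rm Re}\,A(E,t)=A_0(E,t)+\frac{2\nu^2}{\pi}\,P\!\int_{E_0}^\infty dE'\,\frac{{\rm Im}\,A(E',t)}{\nu'(\nu'^2-\nu^2)}. \label{DR}
\end{equation}
The term $A_0$ collects the subtraction, the poles and the low-energy cuts. It is bounded for $E\ge2E_0$, uniformly in $t$.

\noindent
(H2) The absorptive part has the expansion
\begin{equation}
a(y,q)\equiv\frac{{\rm Im}\,A(E,t)}{p}=\frac{4\pi}{k^2}\sum_l(2l+1)\,g_l(E)\,P_l\Big(1+\frac{t}{2k^2}\Big),\qquad 0\le g_l\le U. \label{PW}
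\end{equation}
Unitarity gives $U=1$. One may take $U=1/2$ if the black-disc limit is not exceeded.

\noindent
(H3) For each $0<t_1<4m_\pi^2$, the series converges at $t=t_1$ and ${\rm Im}\,A(E,t_1)\le C(t_1)E^2$.

\medskip
Below, $c$ and $C$ are positive constants which may change from line to line. They never depend on $y$ or $q$.

Define the profile $g(y,b)=g_l(E)$ for $l\le kb<l+1$, and $g=0$ for $y<y_0$. Then
\[
\sigma=8\pi\int_0^\infty g\,b\,db,\qquad \sigma B\equiv4\pi\int_0^\infty g\,b^3\,db .
\]
The quantity $B$ is the forward slope of the absorptive part, $2\partial_t\ln{\rm Im}\,A|_{t=0}$, plus the negligible term $1/4k^2$.

Laplace's integral gives $P_l(\cosh\chi)\ge(\varphi/\pi)(\cosh\chi+\sinh\chi\cos\varphi)^l$ for $0<\varphi<\pi/2$. With (H3) this yields, for each $\mu<2m_\pi$ and large $y$,
\begin{equation}
\int_0^\infty g(y,b)\,e^{\mu b}\,b\,db\le C_\mu e^y. \label{tail}
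\end{equation}
Hence the region $b>(1+\epsilon)y/2m_\pi$ gives exponentially small contributions to $\sigma$ and $\sigma B$. In particular,
\begin{equation}
\sigma\le Cy^2,\qquad \sigma B\le Cy^2\sigma+C. \label{FB}
\end{equation}

We shall denote by a bar the average over energy
\[
\bar f(y)=\int K(y-y')f(y')\,dy',\qquad K(y)=\frac{2}{\pi^2}\ln\coth\frac{|y|}{2}.
\]
The kernel $K$ is positive, has unit integral and falls as $e^{-|y|}$. It is the kernel of Bode's gain--phase relation \cite{Bode}, and its positivity was used at $t=0$ in \cite{MW}. We set
\[
\Phi(y,q)=8\pi\int_0^\infty\bar g(y,b)J_0(qb)\,b\,db,\qquad r(y,q)=\frac{E}{\nu^2}\,{\rm Re}\,A(E,t).
\]
Note that $0\le\bar g\le U$, that $\Phi(y,0)=\bar\sigma$, and that $r=[1+O(1/E)]\,{\rm Re}\,A/p$. The averaged slope is defined by $\bar B=\overline{\sigma B}/\bar\sigma$. Both $\bar\sigma$ and $\bar B$ are continuous. If $\sigma$ and $B$ behave as powers of $y$, then $\bar\sigma/\sigma$ and $\bar B/B$ tend to 1.

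\medskip\noindent
{\bf Lemma 1.} {\it Uniformly for $q^2\le T$ and $y_2\ge y_1\ge y_0+1$,}
\begin{equation}
\int_{y_1}^{y_2}r(y,q)\,dy=\frac\pi2\big[\Phi(y_2,q)-\Phi(y_1,q)\big]+O(e^{-y_1/3}). \label{SR}
\end{equation}

\noindent
{\it Proof.} Divide Equation (\ref{DR}) by $\nu^2$ and integrate from $E_1$ to $E_2$. The integrations can be interchanged, because the Hilbert transform is antisymmetric on $L^2$ and the far part of the integral converges absolutely. The result is $I(E_2)-I(E_1)+O(1/E_1)$, where
\[
I(E)=\frac1\pi\int_{E_0}^\infty dE'\,\frac{p'}{\nu'^2}\,a(y',q)\,\ln\left|\frac{E'+E+t/2m}{E'-E}\right| .
\]
We have $|a|\le\sigma\le Cy'^2$ and $p'/\nu'^2=[1+O(1/E')]/E'$. Dropping $t/2m$ changes the logarithm by $O(1/(E+E'))$ and turns it into $\pi^2K(y-y')/2$. Hence $I=(\pi/2)\,\bar a+O(y^3e^{-y})$.

Next, let $q=2k\sin(\theta/2)$. Hilb's formula (\cite{Szego}, Theorem 8.21.6) gives $P_l(\cos\theta)=J_0((l+\frac12)\theta)+O(\theta^2)$, uniformly in $l$. Here $(l+\frac12)\theta=qb_l\,[1+O(\theta^2)]$, with $b_l=(l+\frac12)/k$. For small $\epsilon$,
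\[
|J_0(z+\epsilon z)-J_0(z)|\le C\min(|\epsilon|z^{1/2},z^{-1/2})\le C|\epsilon|^{1/2},
\]
and $|J_0(qb_l)-J_0(qb)|\le q/k$ for $l\le kb<l+1$. So $P_l=J_0(qb)+O(1/k)$ on this interval, and
\begin{equation}
a(y,q)=8\pi\int_0^\infty g(y,b)J_0(qb)\,b\,db+O(y^2e^{-y/2}). \label{Hilb}
\end{equation}
Averaging gives $\bar a=\Phi+O(y^2e^{-y/2})$, which proves the lemma.

\medskip
We need two more properties of $\Phi$. First, $J_0(z)\ge1-z^2/4$ gives
\begin{equation}
\Phi(y,q)\ge\bar\sigma\,(1-q^2\bar B/2). \label{low}
\end{equation}
Secondly, let $W(\beta)$ be the normalized overlap of two discs of unit diameter whose centres are a distance $\beta$ apart. Thus $W=(2/\pi)(\arccos\beta-\beta\sqrt{1-\beta^2})$ for $\beta\le1$, and $W=0$ beyond. It decreases from $W(0)=1$, and
\begin{equation}
\hat W(z)\equiv\int_0^1W(\beta)J_0(z\beta)\,\beta\,d\beta=\frac{2J_1^2(z/2)}{z^2},\qquad
\int_0^\infty\hat W\,z\,dz=1,\qquad
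\int_0^1(1-W)\frac{d\beta}{\beta}=\frac12+\ln2. \label{W}
\end{equation}
Note that $0\le\hat W\le\hat W(0)=1/8$. Since $\hat W\ge0$, unitarity implies, for every $Q>0$,
\begin{equation}
\int_0^Q\Phi(y,q)\,W(q/Q)\,q\,dq=8\pi\int_0^\infty\bar g\;Q^2\hat W(Qb)\,b\,db\le8\pi U. \label{unit}
\end{equation}

To test whether a bound is optimal, we shall build amplitudes from a given profile.

\medskip\noindent
{\bf Lemma 2.} {\it Let $\gamma(y,b)$ be locally Lipschitz for $b>0$, with $0\le\gamma\le U$ and $|\partial_y\gamma|+b|\partial_b\gamma|\le Cy^N$. Suppose that $\gamma$ vanishes for $y\le y_0+1$ and for $b>y/2m_\pi$. Define $A$ by Equations (\ref{DR}) and (\ref{PW}), with $A_0=0$ and $g_l=\gamma(y,b_l)$. Then (H1)--(H3) hold. With $a_\gamma=8\pi\int\gamma J_0(qb)\,b\,db$ we have, uniformly for $q^2\le T$,}
\begin{equation}
a=a_\gamma+O(e^{-y/3}),\qquad r=\frac\pi2\,\overline{\partial_ya_\gamma}+O(e^{-y/3}). \label{test}
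\end{equation}

\noindent
{\it Proof.} (H3) follows from $P_l(1+t_1/2k^2)\le e^{l\sqrt{t_1}/k}$ and the support of $\gamma$. The bound on $b\,\partial_b\gamma$ gives $\int|g-\gamma|\,b\,db\le Cy^{N+1}/k$. With Equation (\ref{Hilb}), this gives $a-a_\gamma=O(y^{N+2}e^{-y/2})$. Since $|P_l'|\le l(l+1)/2$, both $\partial_ya$ and $\partial_ya_\gamma$ are bounded by a power of $y$. In particular $A$ is continuous. Equation (\ref{DR}) can be written
\[
r(y,q)=\frac1\pi\,P\!\int\frac{\tilde a(y')\,dy'}{\sinh(y'-y)},\qquad
\tilde a(y')=a(y',q)\,\frac{p'}{\nu'}\,\frac{E'+E}{E'+E+t/2m}.
\]
The difference $\tilde a-a_\gamma$ is $O(y'^{N+2}e^{-y'/2})$, and its derivative is bounded by a power of $y'$. Use the second bound for $|y'-y|<e^{-y}$ and the first elsewhere. This shows that replacing $\tilde a$ by $a_\gamma$ costs $O(e^{-y/3})$. An integration by parts then gives Equation (\ref{test}).

\section{EXISTENCE OF THE CHANGE OF SIGN}

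{\bf Theorem 1.} {\it Assume (H1)--(H3), and suppose that ${\rm Re}\,A\ge0$ in a strip $y\ge y_1$, $q\le Q$, with $0<Q^2\le T$.

(a) If ${\rm Im}\,A/E\to0$ for each $0<q\le Q$, then $\bar\sigma$ is bounded.

(b) Without that condition, one still has
\begin{equation}
\int^\infty\sigma(y)\,\frac{dy}{y^3}<\infty. \label{crit}
\end{equation}

(c) Conversely, let $\sigma_0(y)$ be a $C^1$ function which obeys Equation (\ref{crit}) and $y^{-N}\le\sigma_0'\le y^N$ for some $N$ and large $y$. Then there is an amplitude satisfying (H1)--(H3), with $\sigma=\sigma_0+O(1)$, such that ${\rm Re}\,A>0$ for all large $y$ and all $-T\le t\le0$.}

\medskip\noindent
{\it Proof.} We may take $y_1\ge y_0+1$. By Lemma 1,
\begin{equation}
\Phi(y_2,q)\ge\Phi(y,q)-C\qquad(y_1\le y\le y_2,\ q\le Q). \label{mono}
\end{equation}

(a) For $q>0$ we have $\Phi(y_2,q)\to0$ as $y_2\to\infty$. So $\Phi(y,q)\le C$, and letting $q\to0$ gives $\bar\sigma(y)\le C$.

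(b) Average the second bound in Equation (\ref{FB}). The region $y'>2y$ contributes $O(1)$, so $\bar\sigma\bar B\le Cy^2\bar\sigma+C$. By Equation (\ref{low}), there is a small $c>0$ such that $c/y_1\le Q/2$ and
\[
\Phi(y,c/y)\ge\bar\sigma(y)/2-C\qquad(y\ge y_1).
\]
Equation (\ref{mono}) now gives $\Phi(y_2,q)\ge\bar\sigma(c/q)/2-C$ for $c/y_2\le q\le c/y_1$. Taken at $y=y_1$, it also gives $\Phi(y_2,q)\ge-C$ for all $q\le Q$. Inserting these bounds in Equation (\ref{unit}), we find
\[
\frac{c^2}{2}\,W(1/2)\int_{y_1}^{y_2}\bar\sigma(y)\,\frac{dy}{y^3}\le8\pi U+C
\]
for all $y_2$. As $\bar\sigma(y)\ge K(1)\int_{y-1}^{y}\sigma\,dy'$, Equation (\ref{crit}) follows.

(c) Put $R(y)=y/2m_\pi$ and
\[
\gamma(y,b)=\int_{y_*}^y\frac{\sigma_0'(y')}{\pi R(y')^2}\,W\big(b/R(y')\big)\,dy'
\]
for $y\ge y_*$, with $\gamma=0$ below. An integration by parts shows that $\int^\infty\sigma_0'\,dy/y^2<\infty$. Hence $\gamma\le U$ if $y_*$ is large, and Lemma 2 applies. For $y>y_*$ we have $\partial_ya_\gamma=8\sigma_0'\,\hat W(qR)\ge0$. At $q=0$ this gives $\sigma=\sigma_0+O(1)$.

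It remains to beat the error term in Equation (\ref{test}). The zeros of $\hat W$ are double and uniformly separated, and $\hat W(z)\ge c(1+z)^{-3}\min(1,d^2)$, where $d$ is the distance from $z$ to the nearest zero. If $qR(y)\le1$, then $\hat W(qR(y'))\ge c$ on $[y-1,y]$. Otherwise $qR(y')$ covers an interval of length at least $1/y$ inside $[0,Cy]$. In both cases $\int_{y-1}^y\hat W(qR(y'))\,dy'\ge cy^{-5}$. So $r\ge cy^{-N-5}-Ce^{-y/3}>0$ for large $y$. This ends the proof.

\medskip
If instead ${\rm Re}\,A\le0$ in a strip, Lemma 1 at $q=0$ shows that $\bar\sigma$ is bounded. So part (a) proves Martin's theorem in its original form, without the logarithmic factor required in \cite{MW}. Parts (b) and (c) show exactly when the condition on $t<0$ can be dropped. For instance, $\sigma\sim\ln^2s/\ln\ln s$ forces a change of sign, and $\sigma\sim\ln^2s/(\ln\ln s)^2$ does not.

\section{THE POSITION OF THE ZERO AND THE SLOPE}

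We now bound the position of the change of sign in terms of $\sigma$ and $B$, for an arbitrary law of growth.

\medskip\noindent
{\bf Theorem 2.} {\it Assume (H1)--(H3). Suppose that $\bar B\to\infty$, and that $\bar\sigma\ge16\pi U\xi\,\bar B$ at large $y$ for some $\xi>0$. Let
\begin{equation}
\Lambda>4\exp\Big(\frac2\xi-\frac12\Big). \label{Lam}
\end{equation}
Take any sufficiently large $y_1$, and let $y_2$ be the first point beyond $y_1$ at which $\bar B(y_2)=\Lambda\bar B(y_1)$. Then ${\rm Re}\,A<0$ at some point with}
\[
y_1\le y\le y_2,\qquad |t|\le\frac{1}{\bar B(y_1)}\le\frac{\Lambda}{\bar B(y)} .
\]

\noindent
{\it Proof.} Put $Q^2=1/\bar B(y_1)$, and suppose that ${\rm Re}\,A\ge0$ for $y_1\le y\le y_2$ and $q\le Q$. By Lemma 1, $\Phi(y_2,q)\ge\Phi(y,q)-Ce^{-y_1/3}$ in this region.

Let $\zeta=q^2\bar B(y_2)$, so that $0\le\zeta\le\Lambda$. For $\zeta\le1$ we use Equation (\ref{low}) at $y_2$. For $\zeta\ge1$ we use it at a point $y\in[y_1,y_2]$ where $\bar B(y)=1/q^2$, which exists by continuity. This gives
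\[
q^2\Phi(y_2,q)\ge8\pi U\xi\,\psi(\zeta)-Cq^2e^{-y_1/3},
\]
with $\psi=\zeta(2-\zeta)$ for $\zeta\le1$ and $\psi=1$ for $\zeta\ge1$. Insert this in Equation (\ref{unit}). Since $0\le\psi\le1$, we have $\psi W\ge\psi-(1-W)$, and Equation (\ref{W}) gives
\[
1+O(e^{-y_1/3})\ge\xi\left[\frac12\int_0^\Lambda\psi\,\frac{d\zeta}{\zeta}-\frac12-\ln2\right]
=\xi\left[\frac12\ln\Lambda+\frac14-\ln2\right].
\]
For large $y_1$ this contradicts Equation (\ref{Lam}), which proves the theorem.

\medskip
Hence the scale $1/B$ found in \cite{SC} for an exponential peak is an upper limit for every amplitude with a shrinking peak and $\sigma/B$ bounded below. The coefficient 2, however, is not universal. We show at the end of the next section that the coefficient must grow exponentially with $1/\xi$.

\section{THE OPTIMAL BOUND}

Let $R(y)=R_0y^\alpha$ with $0<\alpha\le1$, and with $R_0\le1/2m_\pi$ if $\alpha=1$. We say that $R$ is a {\it radius} of the amplitude if, for every $\epsilon>0$,
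\[
\int_{(1+\epsilon)R(y)}^\infty g(y,b)\,b\,db=o\big(R(y)^2\big).
\]
By Equation (\ref{tail}), $y/2m_\pi$ is always a radius. For any radius, $\sigma\le4\pi UR^2[1+o(1)]$. We shall suppose that a fraction $\kappa>0$ of this limit is reached:
\begin{equation}
\liminf_{y\to\infty}\frac{\sigma}{4\pi UR^2}\ge\kappa. \label{kap}
\end{equation}
Nothing is assumed about the shape of the profile, or about its convergence.

For a measurable function $G:[0,1]\to[0,1]$, extended by zero, define
\[
\phi_G(z)=\int_0^12\beta\,G(\beta)J_0(z\beta)\,d\beta,\qquad \kappa_G=\phi_G(0),\qquad
h_G(z)=\frac1z\frac{d}{dz}\big[z^2\phi_G(z)\big].
\]
The function $h_G$ is the combination which appears in Equation (\ref{scal}). Explicitly,
\begin{equation}
h_G(z)=\int_0^12\beta\,G(\beta)\,w(z\beta)\,d\beta,\qquad w(z)=2J_0(z)-zJ_1(z). \label{h}
\end{equation}
For a disc, $G=\theta(\beta_0-\beta)$, one finds $h_G=2\beta_0^2J_0(z\beta_0)$. Finally, let
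\[
X(\kappa)=\sup\big\{x:\ h_G\ge0\ \mbox{on}\ [0,x]\ \mbox{for some}\ G\ \mbox{with}\ \kappa_G\ge\kappa\big\}.
\]

\noindent
{\bf Theorem 3.} {\it (a) Let $A$ satisfy (H1)--(H3) and Equation (\ref{kap}) for a radius $R$, and let $x>X(\kappa)$. Then there are $\Lambda>1$ and $\delta>0$ such that, for all large $y_1$, the region $y_1\le y\le\Lambda y_1$, $|t|\le x^2/R(y)^2$ contains a point where
\begin{equation}
\frac{{\rm Re}\,A(E,t)}{{\rm Im}\,A(E,0)}\le-\frac{\delta}{y}. \label{neg}
\end{equation}

(b) For every $x<X(\kappa)$ there is an amplitude satisfying the same hypotheses, such that ${\rm Re}\,A>0$ for all large $y$ and all $|t|\le x^2/R(y)^2$.}

\medskip\noindent
{\bf Theorem 4.} {\it Let $j_0=2.4048\ldots$ be the first zero of $J_0$. There is an absolute constant $C$ such that}
\begin{equation}
X(\kappa)=\frac{j_0}{\sqrt\kappa}\quad\Big(\frac12\le\kappa\le1\Big),\qquad
e^{1/(8\kappa)}\le X(\kappa)\le Ce^{1/(8\kappa)}\quad(0<\kappa\le1). \label{X}
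\end{equation}

Before the proofs, let us state the main consequence. Let $t_0(s)$ be the infimum of the values of $|t|$ at which ${\rm Re}\,A<0$. If $\sigma$ increases monotonically to infinity, then ${\rm Re}\,A(s,0)>0$ at large $s$ \cite{MW}, and $t_0$ is a true zero. Take $U=1$ and $R=y/2m_\pi$, so that $4\pi R^2$ is the Froissart--Martin limit \cite{LM}. Then (H1)--(H3) alone give
\begin{equation}
\liminf_{s\to\infty}\frac{\sigma}{\ln^2s}\ge\kappa\,\frac{\pi}{m_\pi^2}
\quad\Longrightarrow\quad
\liminf_{s\to\infty}\,t_0(s)\ln^2s\le4m_\pi^2X(\kappa)^2, \label{main}
\end{equation}
and the constant cannot be lowered. It is $23.1\,m_\pi^2$ for $\kappa=1$ and $46.3\,m_\pi^2$ for $\kappa=1/2$. By Equation (\ref{neg}), a negative region occurs between $s$ and a fixed power of $s$. Its depth is at least of the order of the forward value $\pi/\ln s$ in Equation (\ref{scal}).

\medskip\noindent
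{\it Proof of Theorem 3(a).} Since $\sigma\le CR^2$, it is enough to find a point where $r\le-\delta R^2/y$. Suppose that this fails. Then for every $n$ there is $y_n\ge n$ such that
\begin{equation}
r(y,q)>-\frac{R(y)^2}{ny}\qquad\big(y_n\le y\le ny_n,\ \ q\le x/R(y)\big). \label{contra}
\end{equation}
Use $v=\ln R(y)$ as the energy variable. The range of $y$ becomes an interval $V_n$ of length $\alpha\ln n$. Put
\[
\Gamma(v,\beta)=\frac{\bar g(y,e^v\beta)}{U},\qquad
\phi(v,z)=\int_0^\infty2\beta\,\Gamma(v,\beta)J_0(z\beta)\,d\beta=\frac{\Phi(y,ze^{-v})}{4\pi Ue^{2v}}.
\]
The average with $K$ is dominated by $|y'-y|\le\sqrt y$, where $R(y')/R(y)\to1$. So the hypotheses pass to $\Gamma$. As $v\to\infty$, $\phi$ stays bounded, $\liminf\phi(v,0)\ge\kappa$, and $\int_{1+\epsilon}^\infty\beta\,\Gamma\,d\beta\to0$ for each $\epsilon>0$.

Fix $0<z_1<z_2\le x$ and let $\eta=\ln(z_2/z_1)$. For $v$ and $v+\eta$ in $V_n$, apply Lemma 1 between the two corresponding energies, at $q=z_1e^{-v}$. Between these energies $qR\le z_2\le x$, so Equation (\ref{contra}) holds. After multiplication by $q^2/4\pi U$ we obtain
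\[
z_2^2\,\phi(v+\eta,z_2)-z_1^2\,\phi(v,z_1)\ge-\frac Cn-Ce^{-y_n/3}.
\]
Now average over $v$. Let $G_n(\beta)$ and $\phi_n(z)$ be the means of $\Gamma$ and $\phi$ over $V_n$. The shift by $\eta$ changes a mean by $O(\eta/\ln n)$, so
\[
z_2^2\,\phi_n(z_2)\ge z_1^2\,\phi_n(z_1)-o(1).
\]

Since $0\le G_n\le1$, a subsequence converges in the weak-$*$ topology of $L^\infty$ to a function $G$ with $0\le G\le1$. By the estimate on the tail, $G$ vanishes for $\beta>1$, and $\phi_n(z)\to\phi_G(z)$ for every $z\ge0$ along this subsequence. Hence $\kappa_G\ge\kappa$, and $z^2\phi_G$ is non-decreasing on $[0,x]$. This means that $h_G\ge0$ on $[0,x]$, which contradicts $x>X(\kappa)$.

\medskip\noindent
{\it Proof of Theorem 3(b).} Choose $x'>x$ and $G$ such that $\kappa_G\ge\kappa$ and $h_G\ge0$ on $[0,x']$. With $y_*$ large, put
\[
\gamma(y,b)=U\int_{\max(y-1,\,y_*)}^yG\big(b/R(y')\big)\,dy'
\]
for $y\ge y_*$, and $\gamma=0$ below. Clearly $|\partial_y\gamma|\le U$. On the integrand, $b\,\partial_b$ acts as $-(y'/\alpha)\,\partial_{y'}$, so an integration by parts gives $b|\partial_b\gamma|\le Cy$. Hence Lemma 2 applies. The resulting amplitude has radius $R$, and $\sigma/4\pi UR^2\to\kappa_G$.

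We have $\partial_y[R^2\phi_G(qR)]=RR'h_G(qR)$. Equation (\ref{test}) therefore becomes
\[
r(y,q)=2\pi^2U\int_{y_*}^\infty K_1(y-y')\,R(y')R'(y')\,h_G\big(qR(y')\big)\,dy'+O(e^{-y/3}).
\]
Here $K_1$ is the convolution of $K$ with the characteristic function of $[0,1]$. It is continuous and positive, and it falls exponentially.

Let $q\le x/R(y)$. The integrand is non-negative for $y'\le(x'/x)^{1/\alpha}y$, and the rest of the integral is $O(e^{-cy})$. The entire function $h_G$ has $h_G(0)>0$, so it has finitely many zeros in $[0,x]$, all away from the origin. Let $M$ bound their orders. As $y'$ runs over $[y-1,y]$, $qR(y')$ covers an interval of relative length at least $c/y$. This part of the integral is therefore at least $cy^{-M-1}$, which exceeds the exponentially small terms. So $r>0$ for large $y$.

\medskip\noindent
{\it Proof of Theorem 4.} The disc of radius $\sqrt\kappa$ shows that $X(\kappa)\ge j_0/\sqrt\kappa$ for all $\kappa$.

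{\it The exact value.} Let $j_{1,n}$ be the positive zeros of $J_1$, with $j_{1,1}=3.83\ldots$. We have
\[
w'(z)=-J_1(z)\left[2+\frac{zJ_0(z)}{J_1(z)}\right],\qquad
\frac{zJ_0(z)}{J_1(z)}=2-\sum_n\frac{2z^2}{j_{1,n}^2-z^2}.
\]
The bracket decreases on $(0,j_{1,1})$ and equals 2 at $j_0$. So on this interval $w$ first decreases and then increases, and its minimum lies beyond $j_0$. The tabulated values of $J_0$ and $J_1$ give
\[
w(j_0)=-1.248,\qquad w(\sqrt2\,j_0)=-1.337,\qquad \sqrt2\,j_0=3.401<j_{1,1}.
\]
Hence, for $z_*$ slightly above $j_0$, we have $w\ge w(z_*)$ on $[0,z_*]$ and $w\le w(z_*)$ on $[z_*,\sqrt2\,z_*]$.

Take any $G$ with $\kappa_G\ge\kappa\ge1/2$. Let $D$ be the disc of radius $\sqrt{\kappa_G}$, and put $x=z_*/\sqrt{\kappa_G}\le\sqrt2\,z_*$. As $\kappa_D=\kappa_G$, Equation (\ref{h}) gives
\[
h_G(x)-h_D(x)=\int_0^12\beta\,(G-D)\,\big[w(x\beta)-w(z_*)\big]\,d\beta\le0,
\]
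because the two factors have opposite signs everywhere. So $h_G(x)\le2\kappa_GJ_0(z_*)<0$. Letting $z_*\to j_0$, we obtain $X(\kappa)\le j_0/\sqrt\kappa$.

{\it The lower bound.} For $\kappa\ge1/4$ the disc is enough, since $j_0>e^{1/2}$. For $\kappa<1/4$, put $\lambda=\exp(\frac12-\frac1{8\kappa})<1$ and
\begin{equation}
G(\beta)=8\kappa\int_\beta^1\big[W(\beta')-W(\beta'/\lambda)\big]\frac{d\beta'}{\beta'}+4\kappa\,\theta(\lambda-\beta). \label{Gl}
\end{equation}
This function is non-negative and non-increasing. Frullani's integral gives $G(0)=8\kappa\ln(1/\lambda)+4\kappa=1$. Since $G$ is a superposition of discs,
\[
h_G(z)=16\kappa\big[\hat W(z)-\lambda^2\hat W(\lambda z)\big]+8\kappa\lambda^2J_0(\lambda z)
\ \ge\ 2\kappa\lambda^2\big[4J_0(\lambda z)-1\big].
\]
Thus $\kappa_G=h_G(0)/2=\kappa(1+3\lambda^2)\ge\kappa$, and $h_G\ge0$ for $\lambda z\le\sqrt3$. It follows that $X(\kappa)\ge\sqrt{3/e}\;e^{1/(8\kappa)}>e^{1/(8\kappa)}$.

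{\it The upper bound.} We use the following quadrature formula \cite{GR,BF} (see also \cite{GIT}). If $f$ is an even entire function of exponential type at most $\omega$, and $zf(z)$ is integrable on $(0,\infty)$, then
\begin{equation}
\int_0^\infty f(z)\,z\,dz=\frac{8}{\omega^2}\left[f(0)+\sum_{n\ge1}\frac{f(2j_{1,n}/\omega)}{J_0^2(j_{1,n})}\right]. \label{quad}
\end{equation}
Such formulas were used by Gorbachev \cite{Gorbachev} to solve Tur\'an's extremal problem for a ball, whose extremal function in the plane is $W$. We need a local version of his argument, because $h_G$ is non-negative only on a finite interval.

Let $h_G\ge0$ on $[0,x]$, with $x\ge1$ and $\kappa_G\ge\kappa$. By Equation (\ref{h}), $h_G$ is even and entire, of type at most 1. Moreover $h_G(0)=2\kappa_G$, and $|h_G(z)|\le\kappa_G(2+z)$ for $z\ge0$. For $1\le z_1\le x$, apply Equation (\ref{quad}) to
\[
f(z)=h_G(z)\left[\frac{\sin(z/\sqrt{z_1})}{z/\sqrt{z_1}}\right]^8,\qquad \omega=1+\frac{8}{\sqrt{z_1}}\le9 .
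\]
On $[0,z_1]$ we have $0\le f\le h_G$, so the nodes there give non-negative terms. For $z\ge z_1$ we have $|f|\le3\kappa_Gz_1^4z^{-7}$. The nodes are at least $2\pi/9$ apart, and $J_0^{-2}(j_{1,n})\le Cj_{1,n}$. So the parts of the integral and of the sum beyond $z_1$ are both at most $C\kappa_G/z_1$ in modulus. Therefore
\[
z_1^2\phi_G(z_1)=\int_0^{z_1}h_G\,z\,dz\ge\frac{16\kappa_G}{\omega^2}-\frac{C\kappa_G}{z_1}\ge16\kappa_G\Big(1-\frac{C}{\sqrt{z_1}}\Big),
\]
where the constants are absolute. Also $\phi_G\ge0$ on $[0,1]$. As in Equation (\ref{unit}), the condition $G\le1$ now gives
\[
2\ge\int_0^x\phi_G(z)\,W(z/x)\,z\,dz\ge16\kappa_G\Big(\ln x-\frac12-\ln2-2C\Big).
\]
Hence $\ln x\le1/(8\kappa)+{\rm const}$, which completes the proof.

\medskip
The profile of Equation (\ref{Gl}) also tests Theorem 2. Equation (\ref{W}) gives $\int_0^1W\beta^3d\beta=1/32$. So, for small $\kappa$, the amplitude built from this profile has an asymptotic slope $B=(R^2/16)[1+O(\lambda^2)]$, and $\sigma/16\pi UB$ tends to $\xi=4\kappa[1+O(\lambda^2)]$. Its real part is positive at all large energies for $|t|\le e^{1/(4\kappa)}/R^2$, that is, for
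\[
|t|\,B\le\Big[\frac1{16}+o(1)\Big]\,e^{1/\xi}\qquad(\xi\to0).
\]
The exponential in Equation (\ref{Lam}) is therefore necessary, and the factor 2 in its exponent cannot be replaced by a number below 1. We have not determined the best factor.

\section{CONCLUSION}

The argument of \cite{SC} for a zero of the real part at $|t|$ of order $1/B$ can be made rigorous as an asymptotic upper bound, without scaling and without an assumed shape of the peak. When $\sigma_{tot}$ grows at least as a constant times $\ln^2s$, the change of sign approaches $t=0$ at least as fast as $1/\ln^2s$ along a sequence of energies. Equations (\ref{X}) and (\ref{main}) give the best constant. In particular, a form with a constant positive $\rho$ and a non-vanishing imaginary part cannot hold throughout the regions of Theorems 2 and 3. As $A$ is the mean of the $pp$ and $p\bar p$ amplitudes, at least one of them has a negative real part there, whatever the odderon may be.

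If $\sigma/4\pi UR^2$ tends to a limit $\kappa\ge1/2$, the optimal bound takes the simple form
\[
\liminf_{s\to\infty}\,t_0(s)\,\sigma_{tot}(s)\le4\pi Uj_0^2 .
\]
For $\sigma_{tot}=100$ mb this expression corresponds to $0.14$ GeV$^2$ if $U=1/2$, and to $0.28$ GeV$^2$ if $U=1$. These values are of the size found in \cite{SC,FKK}. They are only an illustration, because the theorems are asymptotic and give no numerical bound at LHC energies.

Two further limits should be noted. The negative region is shown to occur within each of the energy intervals specified above, and not at each energy. Optimality is meant within (H1)--(H3): we do not claim that our examples satisfy the nonlinear unitarity condition, or crossing to the $t$ channel. Adding these conditions leaves all the upper bounds valid, and it remains open whether it would lower $X(\kappa)$.

\end{document}
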